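\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Um}{\mathrm{Um}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ESp}{\mathrm{ESp}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Sg}{\mathrm{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KSp}{\mathrm{K_1Sp}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Injective stability via principal ideals]{Injective stability for relative $\mathrm{K_1Sp}$-groups via principal ideals}
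\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banerjee and Chakraborty on injective stability for $\KSp(R,I)$, where $R$ is a smooth affine algebra, and we remove their hypothesis that $R/I$ is regular. A Gauss decomposition shows that, over any commutative ring, injective stability for all ideals follows from injective stability for principal ideals. This makes a relative version of Vorst's theorem unnecessary. The required symplectic completions come from a Mennicke relation between two Suslin matrices, without Witt groups or motivic homotopy theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The injective stability problem goes back to Bass--Milnor--Serre \cite{BMS}. It asks from which $n$ onwards the maps
\[
\GL_n(R)/\E_n(R)\longrightarrow \GL_{n+1}(R)/\E_{n+1}(R)
\]
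are injective. For a Noetherian ring of dimension $d$, Vaserstein \cite{Va69} showed that $n\ge\max\{3,d+2\}$ suffices. Smooth affine algebras over special fields do better. Rao--van der Kallen \cite{RvdK} lowered the bound to $d+1$ over perfect $C_1$ fields, using Suslin's cancellation theorem \cite{Su84}. Fasel--Rao--Swan \cite{FRS} lowered it to $d$ over algebraically closed fields in which $d!$ is invertible. Symplectic analogues were found in \cite{BR,CR,BCR}, and versions relative to a principal ideal in \cite{Gup,Ban}.

The case of a general ideal was raised by Gupta \cite[Question 4.9]{Gup}. Banerjee--Chakraborty \cite{BC} recently treated the ideals $I$ for which $R/I$ is regular. In this article we reprove their main theorem by a shorter route, which needs no hypothesis on $I$. Call an even integer $n$ an \emph{injective stability bound} for $\KSp(R,I)$ if
\[
\Sp_m(R,I)\cap\ESp_{m+2}(R,I)=\ESp_m(R,I)\qquad\text{for all even }m\ge n,
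\]
that is, if all the stabilization maps are injective from size $n$ onwards.

\begin{theorem}\label{main}
Let $R$ be a smooth affine algebra of dimension $d$ over an infinite field $k$ with $\operatorname{char}(k)\ne2$, and let $I$ be any ideal of $R$.
\begin{enumerate}
\item If $d\ge5$ is odd, then $d+1$ is an injective stability bound for $\KSp(R,I)$.
\item If $d\ge6$ is even and $k$ is a perfect $C_1$ field, then $d$ is such a bound.
\item If $d\ge6$ is even, $k=\mathbb R$ and $\Spec(R)$ has no real point, then $d$ is such a bound.
\item If $d\ge7$ is odd, $k$ is algebraically closed and $d!\in k^\times$, then $d-1$ is such a bound.
\item If $d\ge5$ is odd, then $d+1$ is an injective stability bound for $\KSp(A,J)$, where $A=R[T,T^{-1}]$ and $J=I[T,T^{-1}]$.
\end{enumerate}
\end{theorem}

When $R/I$ is regular, this is \cite[Theorem 1.1]{BC}. Before that work, (1) was known for $I=R$ \cite{CR}. For $d\equiv0\pmod4$, part (2) was known for $I=R$ \cite{BCR} and part (3) for principal $I$ \cite{Ban}. For $d\equiv1\pmod4$, part (4) was known for principal $I$ \cite{Gup}.

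As in \cite{BC}, the symbols $\Sg(n,-)$ and $\E(n,-)$ stand for $\SL_n$ and $\E_n$ in the \emph{linear case}, and for $\Sp_n$ and $\ESp_n$ in the \emph{symplectic case}. In this notation we always take $n\ge3$ and $i=1$ in the linear case, and $n\ge6$ even and $i=2$ in the symplectic case.

\subsection{Reduction to principal ideals}
The method of \cite{RvdK} joins a stably elementary matrix to the identity by a polynomial path and then applies Vorst's theorem \cite{Vor}. To use it for an ideal, Banerjee--Chakraborty prove a relative version of Vorst's theorem. Their proof uses \'etale neighbourhoods, analytic patching, and the theorems of Matsumoto and Rehmann on $\K_2$, and it is the source of the hypothesis on $R/I$.

For a principal ideal $aR$ the absolute theorem is enough, because one can let the path run from $X=0$ to $X=a$ \cite[Theorem 5.4]{Gup}. Our main observation is that no other ideals need be considered.

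\begin{theorem}\label{reduction}
For every commutative ring $R$ and every ideal $I\subset R$,
\[
\Sg(n,R)\cap\E(n+i,R,I)=\bigcup_{a\in I}\E(n,R,I)\cdot\bigl(\Sg(n,R)\cap\E(n+i,R,aR)\bigr).
\]
\end{theorem}

After inverting $1+I$, the ideal lies in the Jacobson radical, and a Gauss decomposition in the Steinberg group lowers the size. Only one denominator $s\in1+I$ is involved, and it becomes $1$ modulo $a=1-s$. The decomposition follows Stein \cite{St73}; we prove the form that we need.

\subsection{Symplectic completion}
To construct the path one must complete a relative unimodular row of even length $r$ to a symplectic matrix. For $r\equiv2\pmod4$ this is done in \cite{BCR,Gup}, using that the Suslin matrix of such a row preserves an alternating form. For $r\equiv0\pmod4$ the form is symmetric. Syed \cite{Syed} overcame this by raising a coordinate to a further even power. His argument uses motivic homotopy theory and the elementary symplectic Witt group of a quadric, and \cite{BC} transfers it to ideals through relative Witt groups and a relative Karoubi sequence.

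We keep the extra even power, but justify it directly (Lemma \ref{square}). Squaring a coordinate doubles the $\K_1$-class of the Suslin matrix $\Sigma$. Since $\Sigma$ preserves a bilinear form, twice its class is the class of $\Sigma\perp(\Sigma^t)^{-1}$, and this matrix is symplectic after a permutation of the basis.

Two deep results remain as inputs: the absolute theorem of Vorst (Theorem \ref{vorst}), and the extraction of roots in absolute unimodular rows (Theorem \ref{roots}). Both are inputs of \cite{BC} as well. No result of \cite{BC} is used.

\subsection{Layout of the article}
Section \ref{s:prelim} states the results that we quote and treats linear completion. Section \ref{s:K2} proves Theorem \ref{reduction}. Section \ref{s:linear} derives a criterion for injective stability and applies it to the linear group. Section \ref{s:completion} deals with symplectic completion, and Section \ref{s:main} proves Theorem \ref{main}.

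\subsection{Convention}
Rings are commutative with $1$, and $k$ is an infinite field of characteristic different from $2$. Matrices act on rows from the right, $e_j$ is the $j$-th standard row, $\sigma^t$ is the transpose of $\sigma$, and $[\sigma]$ is its class in $\K_1$.

\section{Preliminaries}\label{s:prelim}

\subsection{Some known results}
The group $\Sp_n$ is defined by the block sum $\chi$ of $n/2$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We embed $\Sg(n,R)$ in $\Sg(n+i,R)$ by $\sigma\mapsto\I_i\perp\sigma$. The group $\Sg(n,R,I)$ is the kernel of reduction modulo $I$, and $\E(n,R,I)$ is the normal closure in $\E(n,R)$ of the elementary generators with parameter in $I$. We put $\E(R,I)=\bigcup_n\E_n(R,I)$. The set $\Um_r(R,I)$ consists of the unimodular rows congruent to $e_1$ modulo $I$. For $u,v\in\Um_r(R)$ we write $u\sim v$ if $v\in u\E_r(R)$.

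\begin{lemma}\label{classical}
Let $B$ be a ring and $r\ge3$.
\begin{enumerate}
\item \textup{(Bass \cite[Chapter IV, \S3]{Bass})} If $B$ is Noetherian and $r\ge\dim B+2$, then $\Um_r(B)=e_1\E_r(B)$.
\item \textup{(Vaserstein \cite[\S5]{SV}; see also \cite[Theorem 3.9]{Gup})} If $r$ is even, then $e_1\E_r(B)=e_1\ESp_r(B)$.
\item \textup{(Vaserstein \cite{Va86})} If $u\in\Um_r(B)$ and $m_1,\dots,m_r\ge1$, then
\[(u_1^{m_1},\dots,u_r^{m_r})\sim(u_1,\dots,u_{r-1},u_r^{m_1\cdots m_r}).\]
\item \textup{(Mennicke; see \cite[\S5]{BMS})} The class in $\K_1(B)$ of a matrix of $\SL_2(B)$ depends only on its first row $(x,y)$, and is multiplicative in $x$.
\end{enumerate}
\end{lemma}

The next theorem is due to Vorst \cite{Vor} in the linear case; for the symplectic case see \cite{BR}. As stated, it is \cite[Theorem 1.3]{Sta} applied over the prime field.

\begin{theorem}\label{vorst}
If $R$ is a regular ring containing a field, then $\Sg(n,R[X])=\Sg(n,R)\,\E(n,R[X])$.
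\end{theorem}

\begin{theorem}[Swan's Bertini theorem {\cite[Theorems 1.3 and 1.4]{Swan}}]\label{bertini}
Let $B$ be a smooth affine $k$-algebra and $(b_1,\dots,b_m,c)\in\Um_{m+1}(B)$. There are $y_j\in B$ such that $B/(b_1+y_1c,\dots,b_m+y_mc)$ is zero, or smooth of dimension at most $\dim B-m$.
\end{theorem}

\begin{theorem}[Suslin; Fasel--Rao--Swan]\label{roots}
Let $B$ be a smooth affine $k$-algebra, let $m\ge4$, and let $\ell\ge1$ be invertible in $k$. Assume that
\begin{enumerate}
\item $k$ is a perfect $C_1$ field and $m\ge\dim B+1$, or
\item $k$ is algebraically closed and $m\ge\dim B$.
\end{enumerate}
Then every $u\in\Um_m(B)$ satisfies $u\sim(b_1,\dots,b_{m-1},b_m^\ell)$ for some $b_j\in B$.
\end{theorem}

The extreme cases $m=\dim B+1$ and $m=\dim B$ are established in the proofs of \cite[Theorem 2.4]{Su84} and \cite[Theorem 7.5]{FRS}, and are recorded in this form in \cite[Theorems 3.2 and 3.3]{Syed}. Rows with $m\ge\dim B+2$ are covered by Lemma \ref{classical}(1).

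For rows $u=(u_1,u')$ and $w=(w_1,w')$ of length $r$ over a ring $B$, the \emph{Suslin matrix} $\Sigma(u,w)$ has size $2^{r-1}$. It is $(u_1)$ if $r=1$, and otherwise
\[
\Sigma(u,w)=\begin{pmatrix}u_1\I&\Sigma(u',w')\\-\Sigma(w',u')^t&w_1\I\end{pmatrix}.
\]
The following facts are \cite[Lemmas 5.1 and 5.3]{Su77} and \cite[Proposition 2.2 and Corollary 2.5]{Su82}. They are collected in \cite[\S2]{Gup}.

\begin{lemma}[Suslin]\label{suslin}\leavevmode
\begin{enumerate}
\item $\Sigma(u,w)\Sigma(w,u)^t=\Sigma(w,u)^t\Sigma(u,w)=(uw^t)\I$.
\item If $r$ is even, there is $F\in\GL_{2^{r-1}}(\mathbb Z)$ with $\Sigma(u,w)F\,\Sigma(u,w)^t=(uw^t)F$.
\item If $r\ge3$ and $uw^t=1$, there is $\sigma\in\SL_r(B)$ with first row $(u_1,u_2,u_3^2,\dots,u_r^{r-1})$ and $[\sigma]=[\Sigma(u,w)]$.
\end{enumerate}
\end{lemma}

The next lemma is needed only for Theorem \ref{main}(5).

\begin{lemma}[Kopeiko {\cite[Lemma 3.7 and Theorem 3.10]{Kop}}]\label{kopeiko}
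Let $B$ be a ring and $m\ge6$ even.
\begin{enumerate}
\item If $sB+tB=B$, then every element of $\ESp_m(B_{st})$ has the form $(\eps_1)_t(\eps_2)_s$ with $\eps_1\in\ESp_m(B_s)$ and $\eps_2\in\ESp_m(B_t)$.
\item If $\theta\in\Sp_m(B[T])$ and $\theta_h\in\ESp_m(B[T]_h)$ for a monic $h$, then $\theta\in\ESp_m(B[T])$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{corner}
If $\delta\in\Sg(n+i,B)$ has first row $e_1$, then its lower right $n\times n$ block $\delta'$ lies in $\Sg(n,B)$, and $[\delta']=[\delta]$.
\end{lemma}

\begin{proof}
The linear case is clear. In the symplectic case $\delta\chi\delta^t=\chi$ and $e_1\delta=e_1$ give $e_2\delta^t=e_2$. Thus
\[
\delta=\begin{pmatrix}1&0&0\\ *&1&*\\ *&0&\delta'\end{pmatrix},
\]
and both assertions follow.
\end{proof}

\subsection{Excision algebras}
For an ideal $K$ of a ring $A$, we use the excision algebra in the form of the double ring
\[
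D=D(A,K)=\{(x,y)\in A\times A: x-y\in K\}.
\]
If $A$ is Noetherian, then $D$ is finite over the diagonal copy of $A$, so it is Noetherian of dimension $\dim A$. A matrix or row over $D$ is a pair of matrices or rows over $A$ that agree modulo $K$. For $g=(g_1,g_2)\in\Sg(n,D)$ put
\[
\partial g=g_1^{-1}g_2\in\Sg(n,A,K).
\]

\begin{lemma}\label{double}\leavevmode
\begin{enumerate}
\item If $g\in\E(n,D)$, then $\partial g\in\E(n,A,K)$. If $\eps\in\E(n,A,K)$, then $(\I,\eps)\in\E(n,D)$.
\item Let $v\in\Um_n(A,K)$. Then $D/(1,v_1)D\cong A/v_1A$, and the pair $v_L=(e_1,v)$ lies in $\Um_n(D)$. If $v_L=e_1g$ with $g\in\Sg(n,D)$, then $v=e_1\partial g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two projections induce homomorphisms $\E(n,D)\to\E(n,A)/\E(n,A,K)$. They agree on generators, so they are equal. Conversely, let $\eta$ be an elementary generator with parameter in $K$, and let $\gamma\in\E(n,A)$. Then $(\I,\gamma\eta\gamma^{-1})=(\gamma,\gamma)(\I,\eta)(\gamma,\gamma)^{-1}\in\E(n,D)$.

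(2) The kernel $K\times0$ of the second projection lies in $(1,v_1)D$, since $(x,0)=(x,0)(1,v_1)$. This gives the isomorphism, and hence the unimodularity of $v_L$. Finally, $v_L=e_1g$ means that $e_1g_1=e_1$ and $e_1g_2=v$.
\end{proof}

\subsection{Linear completion of relative unimodular rows}

\begin{definition}
Let $A$ be a smooth affine $k$-algebra and $r\ge5$. The pair $(A,r)$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] $k$ is a perfect $C_1$ field and $r\ge\dim A+1$;
\item[(b)] $k=\mathbb R$, $\Spec(A)$ has no real point and $r\ge\dim A+1$;
\item[(c)] $k$ is algebraically closed, $(r-1)!\in k^\times$ and $r\ge\dim A$.
\end{enumerate}
\end{definition}

In the next proof, the passage to an absolute row over $A/v_1A$ is taken from \cite[Theorem 4.4]{Gup}.

\begin{proposition}\label{linear completion}
Let $(A,r)$ be admissible, $K\subset A$ an ideal, $D=D(A,K)$ and $v\in\Um_r(A,K)$. There are $\sigma\in\SL_r(D)$ and $u,w\in D^r$ such that
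\[
v_L=e_1\sigma,\qquad uw^t=1,\qquad[\sigma]=[\Sigma(u,w)],\qquad u_1\text{ is a square}.
\]
In particular, $\Um_r(A,K)=e_1\SL_r(A,K)$.
\end{proposition}

\begin{proof}
Put $N=2\,(r-1)!$. We claim that $v_L\sim(z_1,\dots,z_{r-1},z_r^N)$ for some $z_j\in D$. Granting this, Lemma \ref{classical}(3) gives $v_L\sim(z_1^2,z_2,z_3^2,\dots,z_r^{r-1})$. We apply Lemma \ref{suslin}(3) to $u=(z_1^2,z_2,\dots,z_r)$ and any $w$ with $uw^t=1$, and multiply the resulting matrix by an element of $\E_r(D)$ to obtain $\sigma$. Then $v=e_1\partial\sigma$ by Lemma \ref{double}(2).

To prove the claim, choose $c\in(v_2,\dots,v_r)\subset K$ comaximal with $v_1$. By Theorem \ref{bertini}, after adding a multiple of $c$ to $v_1$, the ring $B=A/v_1A$ is zero or smooth of dimension at most $\dim A-1$. This elementary transformation fixes $e_1$, so it does not change the elementary orbit of $v_L$. By Lemma \ref{double}(2), $B$ is the quotient of $D$ by the first entry of $v_L$. It therefore suffices to transform $\bar v=(\bar v_2,\dots,\bar v_r)\in\Um_{r-1}(B)$ elementarily into a row ending in an $N$-th power. Indeed, the transformation lifts to $D$, and the error in the last entry is a multiple of the first entry. We may assume $B\ne0$.

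In case (c), apply Theorem \ref{roots}(2). In the other cases write $N=\ell q$ as follows. In case (a), $q$ is the largest power of $\operatorname{char}(k)$ dividing $N$, with $q=1$ in characteristic zero. In case (b), $\ell=1$. Then $\bar v\sim(b_1,\dots,b_{r-2},b^\ell)$, by Theorem \ref{roots}(1) in case (a) and trivially in case (b). As $r-2\ge\dim B$, Theorem \ref{bertini} lets us add multiples of $b^\ell$ to the $b_j$ so that $B/(b_1,\dots,b_{r-2})$ is zero or a product of finite field extensions of $k$. These fields are perfect in case (a) and isomorphic to $\mathbb C$ in case (b). Hence $b$ is a $q$-th power, and $b^\ell$ is an $N$-th power, modulo $(b_1,\dots,b_{r-2})$. This proves the claim.
\end{proof}

\section{A $\K_2$-lemma and the reduction to principal ideals}\label{s:K2}

Let $\Phi$ be the root system of $\Sg(n+i,-)$. It has type $A_l$ with $l\ge3$, or type $C_l$ with $l\ge4$. Its simple roots are $\alpha_j=\epsilon_j-\epsilon_{j+1}$, except that $\alpha_l=2\epsilon_l$ in type $C_l$. The roots not involving $\epsilon_1$ form the root system $\Psi$ of the subgroup $\Sg(n,-)$, with simple roots $\alpha_2,\dots,\alpha_l$.

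The Steinberg group $\St(R)$ of type $\Phi$ has generators $x_\alpha(c)$, for $\alpha\in\Phi$ and $c\in R$. The relations are additivity in $c$ and the Chevalley commutator formula
\[
[x_\alpha(b),x_\beta(c)]=\prod_{p,q\ge1,\ p\alpha+q\beta\in\Phi}x_{p\alpha+q\beta}(m_{\alpha\beta pq}\,b^pc^q)\qquad(\alpha+\beta\ne0),
\]
with the usual integers $m_{\alpha\beta pq}$. Let $\phi\colon\St(R)\to\E(n+i,R)$ be the natural surjection. We use two standard consequences of the relations \cite[\S3]{St71}.
\begin{enumerate}
\item[(S1)] The map $\phi$ is injective on the subgroup generated by the $x_\alpha(c)$ with $\alpha\in\Phi^+$, and likewise for $\Phi^-$.
\item[(S2)] The element $w_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ conjugates $x_\beta(c)$ to $x_{s_\alpha\beta}(\pm c)$, where $s_\alpha$ is the reflection in $\alpha$.
\end{enumerate}

Fix an ideal $I\subset R$. For $\Delta\subset\Phi$ and $J\in\{I,R\}$, let $G_\Delta(J)$ be the subgroup generated by the $x_\alpha(c)$ with $\alpha\in\Delta$ and $c\in J$. Let $N_\Delta=N_\Delta(R,I)$ be the normal closure of $G_\Delta(I)$ in $G_\Delta(R)$. Thus
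\[
\phi(N_\Phi)=\E(n+i,R,I),\qquad\phi(N_\Psi)=\E(n,R,I).
\]
In subscripts of $G$ and $N$ we write $\alpha$ for $\{\alpha\}$ and $\pm\alpha$ for $\{\alpha,-\alpha\}$.

The following lemma is a form of surjective stability for $\K_2$ of a radical ideal. Its proof is modelled on \cite{St73}, and Step 1 is the classical centrality argument of Steinberg.

\begin{lemma}\label{K2}
Let $I$ lie in the Jacobson radical of $R$. If $g\in N_\Phi$ and $\phi(g)\in\Sg(n,R)$, then $g\in N_\Psi$.
\end{lemma}

\begin{proof}
Every $u\in1+I$ is a unit, and $\operatorname{diag}(u,u^{-1})\in\E_2(R,I)$. Gaussian elimination therefore gives $\Sg(n,R,I)=\E(n,R,I)=\phi(N_\Psi)$. So we may assume that $\phi(g)=1$. We must show that $g$ lies in $Z=N_\Psi\cap\ker\phi$.

\smallskip
\noindent\textbf{Step 1: $Z$ is central.} Let $\Lambda=\Phi^+\setminus\Psi$. By the commutator formula, $G_\Psi(R)$ normalizes $G_\Lambda(R)$ and $G_{-\Lambda}(R)$. By (S1), $Z$ centralizes them. They generate $\St(R)$ by (S2), since each root of $\Psi$ is moved out of $\Psi$ by the reflection in some $\epsilon_1-\epsilon_j\in\Lambda$.

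From now on we work in $\St(R)/Z$, keeping the same notation. Then $\phi$ is injective on $N_\Psi$. By (S2), it is injective on $N_\Delta$ whenever the Weyl group moves $\Delta$ into $\Psi$. We have to prove that it is injective on $N_\Phi$.

\smallskip
\noindent\textbf{Step 2: the diagonal subgroup.} For a simple root $\beta$, let $H_\beta$ be the group of those $h\in N_{\pm\beta}$ for which $\phi(h)$ is diagonal. The group $\phi(N_{\pm\beta})$ lies in the copy of $\SL_2(R,I)$ attached to $\beta$. Clearing the off-diagonal entries of a $2\times2$ matrix gives
\begin{equation}\label{rank one}
N_{\pm\beta}=G_{-\beta}(I)\,H_\beta\,G_\beta(I).
\end{equation}
Let $\alpha$ be a simple root and $h\in H_\beta$. We claim that $h$ centralizes $H_\alpha$, and that for some $u\in1+I$,
\begin{equation}\label{torus}
h\,x_{\pm\alpha}(c)\,h^{-1}=x_{\pm\alpha}(u^{\pm1}c)\qquad\text{for all }c\in R.
\end{equation}
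If $\alpha$ and $\beta$ are distinct and not adjacent, then $G_{\pm\alpha}(R)$ and $G_{\pm\beta}(R)$ commute, and we take $u=1$. Otherwise the Weyl group moves $\Delta=\{\pm\alpha,\pm\beta\}$ into $\Psi$: either $\Delta\subset\Psi$ already, or we use the element that cyclically permutes $\epsilon_1,\dots,\epsilon_4$ and so sends $(\alpha_1,\alpha_2)$ to $(\alpha_2,\alpha_3)$. Put $u=\alpha(\phi(h))\in1+I$. The relations $[h,H_\alpha]=1$ and $[h,x_{\pm\alpha}(c)]=x_{\pm\alpha}((u^{\pm1}-1)c)$ hold after applying $\phi$, and their two sides lie in $N_\Delta$. So the claim follows from Step 1.

Hence $H=H_{\alpha_1}\cdots H_{\alpha_l}$ is a group, and every $h\in H$ satisfies \eqref{torus} for some $u\in1+I$. The map $\phi$ embeds each $H_\beta$ in the coroot subgroup $\beta^\vee(R^\times)$, and the diagonal torus is the direct product of the simple coroot subgroups. Thus $\phi$ is injective on $H$.

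\smallskip
\noindent\textbf{Step 3: Gauss decomposition.} Put $U^\pm=G_{\Phi^\pm}(I)$ and $M=U^-HU^+$. Let $\alpha$ be a simple root, and put $V^+=G_{\Phi^+\setminus\{\alpha\}}(I)$ and $V^-=G_{\Phi^-\setminus\{-\alpha\}}(I)$. By the commutator formula, $G_{\pm\alpha}(R)$ normalizes $V^+$ and $V^-$. Together with \eqref{rank one} and \eqref{torus}, this gives
\[
M=V^-\,G_{-\alpha}(I)\,H\,G_\alpha(I)\,V^+=V^-\,(N_{\pm\alpha}H)\,V^+.
\]
By \eqref{torus} we have $[x_{\pm\alpha}(c),h]\in N_{\pm\alpha}$ for $c\in R$ and $h\in H$. So $G_{\pm\alpha}(R)$ also normalizes $N_{\pm\alpha}H$, and hence the set $M$. The groups $G_{\pm\alpha}(R)$ with $\alpha$ simple generate the whole group, by (S2). Thus $M$ is stable under conjugation.

It follows that $\{y:yM=M\}$ is a normal subgroup. It contains $U^-$, and hence $N_\Phi$ by (S2). Therefore $N_\Phi\subset M$. Write $g=u^-hu^+$ with $u^\pm\in U^\pm$ and $h\in H$. Since $\phi(g)=1$, uniqueness of the Gauss decomposition of a matrix gives $\phi(u^-)=\phi(h)=\phi(u^+)=1$. By (S1) and Step 2, $g=1$ in $\St(R)/Z$.
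\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
The inclusion $\supset$ is clear, and we may assume $I\ne R$. Let $\sigma$ belong to the left side, and choose $g\in N_\Phi(R,I)$ with $\phi(g)=\sigma$. Put $S=1+I$. Then $I_S$ lies in the Jacobson radical of $R_S$, so by Lemma \ref{K2} the image of $g$ in $\St(R_S)$ lies in $N_\Psi(R_S,I_S)$. The Steinberg group commutes with filtered colimits of rings. Hence, for some $s\in S$, the image of $g$ in $\St(R_s)$ lies in $N_\Psi(R_s,I_s)$.

Let $a=1-s\in I$. The map $R\to R/aR$ sends $s$ to $1$, so it factors through $R_s$. Consequently the image $\bar g\in\St(R/aR)$ of $g$ lies in $N_\Psi(R/aR,I/aR)$. The rule $x_\alpha(\bar c)\mapsto\phi(x_\alpha(c))$ is independent of the lift $c$ modulo $\E(n+i,R,aR)$ and respects the relations. So it defines a homomorphism
\[
\St(R/aR)\longrightarrow\E(n+i,R)/\E(n+i,R,aR).
\]
It sends $\bar g$ to the class of $\sigma$, and $N_\Psi(R/aR,I/aR)$ into the image of $\E(n,R,I)$. Thus $\eps^{-1}\sigma\in\E(n+i,R,aR)$ for some $\eps\in\E(n,R,I)$. Since $\eps^{-1}\sigma\in\Sg(n,R)$, we are done.
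\end{proof}

\section{A criterion for injective stability, and the linear case}\label{s:linear}

Once Theorem \ref{reduction} is available, the argument of Rao--van der Kallen \cite{RvdK}, in Gupta's form for principal ideals \cite[Theorem 5.4]{Gup}, applies to every ideal.

\begin{proposition}\label{criterion}
Let $R$ be a regular ring containing a field. Suppose that
\begin{equation}\tag{H}\label{H}
\Um_{n+i}(R[X],K)=e_1\Sg(n+i,R[X],K)\qquad\text{for every ideal }K\subset R[X].
\end{equation}
Then $\Sg(n,R,I)\cap\E(n+i,R,I)=\E(n,R,I)$ for every ideal $I\subset R$.
\end{proposition}

\begin{proof}
By Theorem \ref{reduction} we may assume that $I=aR$. Let $\sigma$ lie in the intersection. Then $\I_i\perp\sigma$ is a product of conjugates of elementary generators with parameters $c_ja$, where $c_j\in R$. Replacing each $c_ja$ by $c_jX$ gives $\gamma\in\E(n+i,R[X])$ with $\gamma(0)=\I$ and $\gamma(a)=\I_i\perp\sigma$.

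Let $K=\{f\in R[X]:f(0)=f(a)=0\}$. Then $e_1\gamma\in\Um_{n+i}(R[X],K)$, so \eqref{H} gives $\rho\in\Sg(n+i,R[X],K)$ with $e_1\rho=e_1\gamma$. The matrix $\gamma\rho^{-1}$ has first row $e_1$, and it agrees with $\gamma$ at $0$ and at $a$. By Lemma \ref{corner}, its lower right block is a matrix $\theta\in\Sg(n,R[X])$ with $\theta(0)=\I$ and $\theta(a)=\sigma$.

By Theorem \ref{vorst}, $\theta=\theta_0\eps$ with $\theta_0\in\Sg(n,R)$ and $\eps\in\E(n,R[X])$. The pair $(\eps(0),\eps(a))$ is elementary over $D(R,aR)$. Hence
\[
\sigma=\theta(0)^{-1}\theta(a)=\eps(0)^{-1}\eps(a)\in\E(n,R,aR)
\]
by Lemma \ref{double}(1).
\end{proof}

\begin{theorem}\label{linear stability}
Let $(A,r)$ be admissible. In case \textup{(c)} assume also that $r!\in k^\times$, which is automatic when $r$ is even. Then $\SL_r(A,K)\cap\E(A,K)=\E_r(A,K)$ for every ideal $K\subset A$.
\end{theorem}

\begin{proof}
The pair $(A[X],n+1)$ is admissible for all $n\ge r$. This is clear in cases (a) and (b). In case (c), it satisfies (c) for $n=r$ and (a) for $n>r$. So Proposition \ref{linear completion} gives \eqref{H} in the linear case for every $n\ge r$. Now apply Proposition \ref{criterion} repeatedly.
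\end{proof}

\section{Symplectic completion of relative unimodular rows}\label{s:completion}

The first step of the next proof is a special case of the multiplicativity of Suslin matrices \cite{Su82}, which we check directly.

\begin{lemma}\label{square}
Let $r\ge6$ be even, and let $B$ be a Noetherian ring of dimension at most $r$. Let $u,w\in B^r$ satisfy $uw^t=1$, and suppose that $u_1$ is a square. Then $[\Sigma(u,w)]=[\tau]$ for some $\tau\in\Sp_r(B)$.
\end{lemma}

\begin{proof}
Write $u=(x^2,u')$ and $w=(y,w')$. Put $P=\Sigma(u',w')$ and $Q=\Sigma(w',u')^t$. By Lemma \ref{suslin}(1), $PQ=QP=(1-x^2y)\I$. So the matrix algebra $C=B[P,Q]$ is commutative, and the two Suslin matrices
\[
\Sigma(u,w)=\begin{pmatrix}x^2&P\\-Q&y\end{pmatrix},\qquad
\Sigma_0=\Sigma\bigl((x,u'),(xy,w')\bigr)=\begin{pmatrix}x&P\\-Q&xy\end{pmatrix}
\]
lie in $\SL_2(C)$. By Lemma \ref{classical}(4), $[\Sigma(u,w)]=[\Sigma_0]^2$ in $\K_1(C)$. The same holds in $\K_1(B)$, on reading matrices over $C$ as block matrices over $B$. Lemma \ref{suslin}(2) gives $F^{-1}\Sigma_0F=(\Sigma_0^t)^{-1}$. Therefore
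\[
[\Sigma(u,w)]=[\Sigma_0\perp(\Sigma_0^t)^{-1}].
\]
The matrix on the right preserves the form $\left(\begin{smallmatrix}0&\I\\-\I&0\end{smallmatrix}\right)$. After permuting the basis, it becomes a matrix $\tau\in\Sp_m(B)$ with $m=2^r$ and the same class.

It remains to lower $m$ to $r$. If $m\ge r+2$, then $m\ge\dim B+2$. By Lemma \ref{classical}(1) and (2), $e_1\tau=e_1\eps$ for some $\eps\in\ESp_m(B)\subset\E_m(B)$. Lemma \ref{corner}, applied to $\tau\eps^{-1}$, gives a matrix in $\Sp_{m-2}(B)$ with the same class as $\tau$. We repeat this until $m=r$.
\end{proof}

The deduction of the next theorem follows the scheme of \cite{BCR}, also used in \cite{Gup,Syed,BC}.

\begin{theorem}\label{symplectic completion}
If $(A,r)$ is admissible and $r$ is even, then $\Um_r(A,K)=e_1\Sp_r(A,K)$ for every ideal $K\subset A$.
\end{theorem}

\begin{proof}
Let $v\in\Um_r(A,K)$ and $D=D(A,K)$, so that $\dim D\le r$. By Proposition \ref{linear completion} and Lemma \ref{square}, there are $\sigma\in\SL_r(D)$ and $\tau\in\Sp_r(D)$ with $v_L=e_1\sigma$ and $[\sigma]=[\tau]$. Applying the endomorphism $(x,y)\mapsto(x,x)$ of $D$ gives $[(\sigma_1,\sigma_1)]=[(\tau_1,\tau_1)]$. Hence $[(\I,\partial\sigma)]=[(\I,\partial\tau)]$ in $\K_1(D)$.

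Put $\eps=\partial\sigma\,(\partial\tau)^{-1}\in\SL_r(A,K)$. Then $(\I,\eps)$ is stably elementary over $D$, so $\eps\in\E(A,K)$ by Lemma \ref{double}(1). Theorem \ref{linear stability} gives $\eps\in\E_r(A,K)$, and so $(\I,\eps)\in\E_r(D)$. By Lemma \ref{classical}(2), the first row $(e_1,e_1\eps)$ of this matrix is the first row of some $\eta\in\ESp_r(D)$. Using Lemma \ref{double}(2) twice, we obtain
\[
v=e_1\partial\sigma=e_1\eps\,\partial\tau=e_1\,\partial\eta\,\partial\tau\in e_1\Sp_r(A,K).\qedhere
\]
\end{proof}

\section{Injective stability for relative $\KSp$-groups}\label{s:main}

We first treat the range in which the base field plays no role.

\begin{theorem}\label{easy range}
Let $R$ be a regular ring of dimension $d$ containing a field, $I\subset R$ an ideal, and $m\ge\max\{6,d+1\}$ an even integer. Then $\Sp_m(R,I)\cap\ESp_{m+2}(R,I)=\ESp_m(R,I)$.
\end{theorem}

\begin{proof}
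Let $K\subset R[X]$ be an ideal and $v\in\Um_{m+2}(R[X],K)$. The ring $D=D(R[X],K)$ has dimension $d+1\le m$. By Lemma \ref{classical}(1) and (2), $v_L=e_1\eta$ for some $\eta\in\ESp_{m+2}(D)$, and so $v=e_1\partial\eta$. Thus \eqref{H} holds, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{easy range} proves (1). In (2)--(4) it covers all even $m\ge d+1$. This leaves $m=d$ in (2) and (3), and $m=d-1$ in (4). In each case $m\ge6$, and $(R[X],m+2)$ is admissible, of type (a), (b) and (c) respectively. Theorem \ref{symplectic completion} gives \eqref{H}, and Proposition \ref{criterion} completes the proof of (2)--(4).

For (5) we follow the patching argument of \cite[\S8]{BC}, carried out over $D=D(R,I)$. Let $m\ge d+1$ be even and $\sigma\in\Sp_m(A,J)\cap\ESp_{m+2}(A,J)$. The localization $R\otimes_kk(T)$ of $A$ is regular of dimension $d$. By Theorem \ref{easy range}, $\sigma_h\in\ESp_m(A_h,J_h)$ for some nonzero $h\in k[T]$. As $T$ is a unit of $A$, we may take $h$ monic with $h(0)\ne0$. Then $T$ and $h$ are comaximal in $k[T]$.

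We have $D(A,J)=D[T]_T$ and $D(A_h,J_h)=D[T]_{Th}$. By Lemma \ref{double}(1), the matrix $\sigma_L=(\I,\sigma)\in\Sp_m(D[T]_T)$ becomes elementary symplectic over $D[T]_{Th}$. By Lemma \ref{kopeiko}(1),
\[
(\sigma_L)_h=(\eps_1)_h(\eps_2)_T\qquad\text{with }\eps_1\in\ESp_m(D[T]_T),\quad\eps_2\in\ESp_m(D[T]_h).
\]
So $\eps_1^{-1}\sigma_L$ and $\eps_2$ patch to a matrix $\theta\in\Sp_m(D[T])$. Since $\theta_h=\eps_2$, Lemma \ref{kopeiko}(2) gives $\theta\in\ESp_m(D[T])$. Hence $\sigma_L=\eps_1\theta_T\in\ESp_m(D(A,J))$, and $\sigma=\partial\sigma_L\in\ESp_m(A,J)$ by Lemma \ref{double}(1).
\end{proof}

\begin{remark}
In \cite[Theorem 8.1]{BC}, part (2) is stated for perfect fields with $\mathrm{c.d.}_p(k)\le1$ for all primes $p\le d+1$ different from $\operatorname{char}(k)$. The proof above covers these fields too. The $C_1$ condition enters only through Theorem \ref{roots}(1). Outside the range of Lemma \ref{classical}(1), we apply that theorem only with $\ell$ dividing $2\,(d+2)!$. As $d$ is even, the prime factors of $\ell$ are at most $d+1$, and Suslin's argument \cite{Su84} requires $\mathrm{c.d.}_p(k)\le1$ only at such primes.
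\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Ban} S. Banerjee, \emph{Zero cycles, Mennicke symbols and $\mathrm K_1$-stability of certain real affine algebras}, arXiv:2111.14384.

\bibitem{BC} S. Banerjee and K. Chakraborty, \emph{Improved injective stability for relative $\mathrm{K_1Sp}$-groups}, arXiv:2604.09476.

\bibitem{Bass} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem{BCR} R. Basu, P. Chattopadhyay and R. A. Rao, \emph{Some remarks on symplectic injective stability}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2317--2325.

\bibitem{BR} R. Basu and R. A. Rao, \emph{Injective stability for $K_1$ of classical modules}, J. Algebra \textbf{323} (2010), 867--877.

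\bibitem{CR} P. Chattopadhyay and R. A. Rao, \emph{Elementary symplectic orbits and improved $K_1$-stability}, J. K-Theory \textbf{7} (2011), 389--403.

\bibitem{FRS} J. Fasel, R. A. Rao and R. G. Swan, \emph{On stably free modules over affine algebras}, Publ. Math. IH\'ES \textbf{116} (2012), 223--243.

\bibitem{Gup} A. Gupta, \emph{Optimal injective stability for the symplectic $K_1\Sp$ group}, J. Pure Appl. Algebra \textbf{219} (2015), 1336--1348.

\bibitem{Kop} V. I. Kopeiko, \emph{The stabilization of symplectic groups over a polynomial ring}, Math. USSR Sb. \textbf{34} (1978), 655--669.

\bibitem{RvdK} R. A. Rao and W. van der Kallen, \emph{Improved stability for $SK_1$ and $WMS_d$ of a non-singular affine algebra}, Ast\'erisque \textbf{226} (1994), 411--420.

\bibitem{Sta} A. Stavrova, \emph{Homotopy invariance of non-stable $K_1$-functors}, J. K-Theory \textbf{13} (2014), 199--248.

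\bibitem{St71} M. R. Stein, \emph{Generators, relations and coverings of Chevalley groups over commutative rings}, Amer. J. Math. \textbf{93} (1971), 965--1004.

\bibitem{St73} M. R. Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. \textbf{178} (1973), 165--191.

\bibitem{Su77} A. A. Suslin, \emph{On stably free modules}, Math. USSR Sb. \textbf{31} (1977), 479--491.

\bibitem{Su82} A. A. Suslin, \emph{Mennicke symbols and their applications in the $K$-theory of fields}, Lecture Notes in Math. \textbf{966}, Springer, 1982, 334--356.

\bibitem{Su84} A. A. Suslin, \emph{Cancellation over affine varieties}, J. Soviet Math. \textbf{27} (1984), 2974--2980.

\bibitem{SV} A. A. Suslin and L. N. Vaserstein, \emph{Serre's problem on projective modules over polynomial rings, and algebraic $K$-theory}, Math. USSR Izv. \textbf{10} (1976), 937--1001.

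\bibitem{Swan} R. G. Swan, \emph{A cancellation theorem for projective modules in the metastable range}, Invent. Math. \textbf{27} (1974), 23--43.

\bibitem{Syed} T. Syed, \emph{Symplectic orbits of unimodular rows}, J. Algebra (2024); arXiv:2010.06669.

\bibitem{Va69} L. N. Vaserstein, \emph{On the stabilization of the general linear group over a ring}, Math. USSR Sb. \textbf{8} (1969), 383--400.

\bibitem{Va86} L. N. Vaserstein, \emph{Operations on orbits of unimodular vectors}, J. Algebra \textbf{100} (1986), 456--461.

\bibitem{Vor} T. Vorst, \emph{The general linear group of polynomial rings over regular rings}, Comm. Algebra \textbf{9} (1981), 499--509.

\end{thebibliography}

\end{document}
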